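# A short proof of the Liu–Polo theorem on the cohomology of the incidence variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Polo proved that, in characteristic $p$ and for $p\le n\le 2p-1$, the two cohomology groups of $\mathcal O(-n-d)\boxtimes\mathcal O(n)$ on the incidence variety are isomorphic simple $\mathrm{SL}_{d+1}$-modules. We give an elementary proof. One of the groups has a unique highest weight line and carries a natural contravariant form. The form is nonzero on that line because $p$ divides $(2p-1)!$ exactly once, and this forces simplicity.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$, let $d\ge2$, and let $G=\mathrm{SL}_{d+1}$. Let $x_0,\dots,x_d$ be the standard basis of the natural module $V$, and let $\xi_0,\dots,\xi_d$ be the dual basis. The incidence variety is the hypersurface
$$Z=\Big\{\sum_i \xi_ix_i=0\Big\}\subset \operatorname{Proj}K[\xi]\times\operatorname{Proj}K[x].$$
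Let $\mathscr L_n$ be the restriction of $\mathcal O(-n-d)\boxtimes\mathcal O(n)$ to $Z$. It is the line bundle of weight $n\omega_1-(n+d)\omega_d$.

Fix $n=p+f$ with $0\le f\le p-1$. Define the partition
$$\lambda=(\lambda_0,\lambda_1,\dots)=(n-1,\ p-1,\dots,p-1,\ r)$$
by requiring that $1\le r\le p-1$ and that the parts after the first have sum $n$. Explicitly,
$$\lambda=\begin{cases}(p-1+f,\ p-1,\ f+1)&\text{if } f\le p-2,\\ (2p-2,\ p-1,\ p-1,\ 1)&\text{if } f=p-1.\end{cases}$$
Let $L(\lambda)$ be the simple $G$-module of highest weight $\lambda$. If $\lambda$ has more than $d+1$ parts, we put $L(\lambda)=0$. This happens only for $d=2$ and $f=p-1$.

**Theorem** (Liu–Polo). *For $p\le n\le 2p-1$ there are isomorphisms of $G$-modules*
$$H^{d-1}(Z,\mathscr L_n)\simeq L(\lambda)\simeq H^d(Z,\mathscr L_n).$$
*All other cohomology groups of $\mathscr L_n$ vanish.*

For $d\ge3$ the isomorphisms are [LP, Proposition 1.3.1].

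### Previous proofs

I know of two proofs.

1. Liu [L] proved the case $f=0$, and Liu and Polo [LP] proved the general case. They use Kempf vanishing, Serre duality and two spectral sequences to pass to a Weyl module for a parabolic subgroup. They then apply Doty's description [D] of its submodules and a periodicity argument in cohomology. They take the nonvanishing of the cohomology from [L], where the weight spaces are computed as cokernels of matrices of multinomial coefficients.

2. Gao and Raicu [GR, Theorem 1.6] work with divided powers of the cotangent bundle of projective space. For a larger family of line bundles, they identify the character of the cohomology with a truncated Schur function. They derive irreducibility from the theory of these functions due to Doty–Walker and Walker [W].

Kyomuhangi, Marangone, Raicu and Reed [KMRR1, KMRR2] have since determined the cohomology characters of all line bundles on $Z$. Their work contains the character formula used in the second proof.

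### What is new

The contribution of this paper is the proof. It needs none of the tools above: no vanishing theorem for flag varieties, no spectral sequence for induction, no submodule lattice, no character formula and no previously known simple module. It treats all $p$, $d$ and $f$ together. A single coefficient, computed in (7), gives the nonvanishing, the simplicity and the isomorphism $H^{d-1}\simeq H^d$. The isomorphism is explicit, and the proof also determines the $p$-torsion of the cohomology over $\mathbb Z$ (Section 4).

Cohomology and the modules $L(\lambda)$ are compatible with field extension, so we may assume that $K$ is algebraically closed. Besides linear algebra and the Künneth formula, the proof uses two textbook facts.

**(A)** [Ha, III.5.1] On $\mathbb P^d$, for $m\ge0$, the sheaf $\mathcal O(m)$ has only $H^0$, which is the space of forms of degree $m$. The sheaf $\mathcal O(-m-d-1)$ has only $H^d$. Multiplication pairs these two spaces perfectly into the line $H^d(\mathcal O(-d-1))$.

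**(B)** [Hu, §31] Let $U\subset G$ be the upper unitriangular group. Call a nonzero $U$-fixed weight vector a *highest weight vector*. Every nonzero finite-dimensional $G$-module contains one. The weight $\mu$ of any highest weight vector satisfies $\mu_0\ge\dots\ge\mu_d$, and a simple module containing such a vector is $L(\mu)$.

The techniques have classical sources. The presentation (4) is the starting point of [L]. Step 1 adapts the usual proof that an induced module has a single $U$-fixed line [J, II.2.2]. Dividing a contravariant form by $p$ is the idea behind Jantzen's filtration [J, II.8]. Step 4 is in the spirit of James's submodule theorem for symmetric groups.

## 2. The cohomology as a kernel and a cokernel

For $a,b\in\mathbb N^{d+1}$ put $x^a=\prod x_i^{a_i}$ and $y^{(b)}=\prod y_i^{b_i}/b_i!$. Let $M\subset\mathbb Q[x,y]$ be the free abelian group with basis the monomials $x^ay^{(b)}$. Write $\epsilon_0,\dots,\epsilon_d$ for the unit vectors. The operator $\partial_i=\partial/\partial y_i$ sends $y^{(b)}$ to $y^{(b-\epsilon_i)}$ if $b_i>0$, and to $0$ otherwise.

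Matrices act by the same linear substitution on the $x_i$ and on the $y_i$, so $x^ay^{(b)}$ has weight $a+b$. The elementary matrix $E_{ij}(t)$ acts by $x_j\mapsto x_j+tx_i$ and $y_j\mapsto y_j+ty_i$. Thus
$$E_{ij}(t)\,x^a=\sum_{k=0}^{a_j}\binom{a_j}{k}t^k\,x^{a+k\epsilon_i-k\epsilon_j},\qquad
E_{ij}(t)\,y^{(b)}=\sum_{k=0}^{b_j}\binom{b_i+k}{k}t^k\,y^{(b+k\epsilon_i-k\epsilon_j)}.\tag{1}$$
The $G$-module $M\otimes K$ is the tensor product of the symmetric algebra and the divided power algebra of $V$. The $E_{ij}(t)$ generate $G$, and those with $i<j$ generate $U$.

The polarization operator
$$\phi=\sum_{i=0}^d x_i\partial_i$$
preserves $M$. It commutes with all these substitutions, since $\phi u=\frac{d}{ds}u(x,y+sx)\big|_{s=0}$.

Define a symmetric bilinear form on $M$ by
$$\big(x^ay^{(b)},\,x^by^{(a)}\big)=1,$$
with all other pairs of monomials orthogonal. Multiplication by $x_i$ is adjoint to $\partial_i$, so
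$$(\phi u,u')=(u,\phi u').\tag{2}$$
By (1), the coefficient of $x^c$ in $E_{ij}(t)x^a$ equals the coefficient of $y^{(a)}$ in $E_{ji}(t)y^{(c)}$. Hence
$$(E_{ij}(t)u,\,u')=(u,\,E_{ji}(t)u')\quad\text{in }\mathbb Z[t].\tag{3}$$

Let $A_{\mathbb Z}$ and $B_{\mathbb Z}$ be the parts of $M$ of bidegree $(n-1,n)$ and $(n,n-1)$ in $(x,y)$. The form pairs them perfectly. Put $A=A_{\mathbb Z}\otimes K$ and $B=B_{\mathbb Z}\otimes K$. We write their weights, uniquely, as vectors with sum $2n-1$.

The equation of $Z$ gives an exact sequence
$$0\to\mathcal O(-n-d-1)\boxtimes\mathcal O(n-1)\xrightarrow{\ \sum\xi_ix_i\ }\mathcal O(-n-d)\boxtimes\mathcal O(n)\to\mathscr L_n\to0 .$$
By (A) and the Künneth formula, the first two sheaves have cohomology only in degree $d$, where it is $A$ and $B$ respectively. Here the $y^{(b)}$ form the basis dual to the monomials $\xi^b$, so multiplication by $\xi_i$ becomes $\partial_i$. Therefore
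$$H^{d-1}(Z,\mathscr L_n)=H:=\ker(\phi\colon A\to B),\qquad H^d(Z,\mathscr L_n)=B/\phi A,\tag{4}$$
and all other cohomology vanishes.

## 3. Proof of the theorem

### Step 1. All highest weight vectors in $H$ are proportional and have weight $\lambda$

Let $u\in H$ be a highest weight vector. Regard $u$ as a homogeneous polynomial in $x$ with coefficients in the span of the $y^{(b)}$. Let $c(u)$ be its value at $x=(1,0,\dots,0)$, that is, the coefficient of $x_0^{n-1}$. We evaluate three equations at this point.

*First*, $gu=u$ for $g=E_{01}(t_1)\cdots E_{0d}(t_d)$. This gives
$$g\cdot u(1,t_1,\dots,t_d)=c(u)\qquad\text{for all }t_1,\dots,t_d\in K.$$
So $c(u)$ determines $u$, and in particular $c(u)\ne0$. Since $u$ is a weight vector, $c(u)$ is a multiple of a single monomial $y^{(b)}$, with $\sum b_i=n$. It remains to determine $b$.

*Second*, $\phi u=0$. This gives $\partial_0y^{(b)}=0$, so $b_0=0$. The weight of $u$ is thus $(n-1,b_1,\dots,b_d)$, and (B) yields
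$$2p-2\ \ge\ n-1\ \ge\ b_1\ge\dots\ge b_d.\tag{5}$$

*Third*, $E_{ij}(t)u=u$ for $1\le i<j$. This gives $E_{ij}(t)y^{(b)}=y^{(b)}$. Let $b_j$ be the last nonzero entry of $b$. Then $j\geq 2$, because $b_1<n$. For $1\le i<j$, the coefficient of $t$ in (1) shows that $p$ divides $b_i+1$. By (5), it follows that
$$b_1=\dots=b_{j-1}=p-1\ge b_j.$$
Thus $(n-1,b_1,\dots,b_d)=\lambda$, as claimed.

If $\lambda$ has more than $d+1$ parts, there is no such $u$. Then $H=0$ by (B), and $B/\phi A=0$ because $\dim A=\dim B$. From now on we assume that $\lambda$ has at most $d+1$ parts.

### Step 2. An explicit $U$-fixed vector in $H$

Put $\tau=\lambda-f\epsilon_0=(p-1,\dots,p-1,r,0,\dots,0)$, and define
$$w=x_0^f\,y^{(\tau)}\in M,\qquad v=\phi^{p-1}w\in A_{\mathbb Z}.$$
Both vectors have weight $\lambda$. A bar will denote reduction modulo $p$.

The vector $\bar w$ is fixed by $U$. Indeed, $U$ fixes $x_0$. If $i<j$ and $\tau_j>0$, then $\tau_i=p-1$, and $p$ divides $\binom{p-1+k}{k}$ for $1\le k\le\tau_j\le p-1$. So $E_{ij}(t)$ fixes $y^{(\tau)}$ modulo $p$, by (1). Since $\phi$ is equivariant, $\bar v$ is also fixed by $U$.

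The operators $x_i\partial_i$ commute, and every $\tau_i$ is less than $p$. Hence
$$\phi v=\phi^pw\equiv\sum_i x_i^p\partial_i^p\,w=0\pmod p .$$
So $\bar v\in H$. The next step shows, in particular, that $\bar v\ne0$.

### Step 3. A contravariant form $\beta$ on $H$ with $\beta(\bar v,\bar v)\neq0$

Let $\Lambda=\{u\in A_{\mathbb Z}:\phi u\in pB_{\mathbb Z}\}$, so that $H=(\Lambda/pA_{\mathbb Z})\otimes_{\mathbb F_p}K$. For $u,u'\in\Lambda$ put
$$\beta(\bar u,\bar u')=\frac{(\phi u,u')}{p}\ \bmod p .$$
This expression is symmetric by (2). Replacing $u'$ by $u'+pz$ changes it by $(\phi u,z)\equiv0$. So $\beta$ is well defined, and we extend it $K$-bilinearly to $H$.

Since $E_{ij}(t)$ commutes with $\phi$, its coefficients as a polynomial in $t$ preserve $\Lambda$, and (3) gives $(\phi E_{ij}(t)u,u')=(\phi u,E_{ji}(t)u')$ in $\mathbb Z[t]$. Divide this identity by $p$ and reduce modulo $p$. Since the elementary matrices generate $G$, we obtain
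$$\beta(gh,h')=\beta(h,g^{\mathsf T}h')\qquad(g\in G,\ h,h'\in H).\tag{6}$$

By (2), $(\phi v,v)=(\phi^{2p-1}w,w)$. This is the coefficient of $x^\tau y_0^{(f)}$ in
$$\phi^{2p-1}w=\sum_{c_0+\dots+c_d=2p-1}\frac{(2p-1)!}{c_0!\cdots c_d!}\;x^{c}x_0^f\;\partial^cy^{(\tau)} .$$
Only $c=\tau-f\epsilon_0=(p-1-f,\lambda_1,\dots,\lambda_d)$ contributes, so
$$(\phi v,v)=\frac{(2p-1)!}{(p-1-f)!\;\lambda_1!\cdots\lambda_d!}.\tag{7}$$
The prime $p$ divides the numerator exactly once and does not divide the denominator. Therefore $\beta(\bar v,\bar v)\ne0$.

### Step 4. Conclusion

By Steps 2 and 3, $\bar v$ is a highest weight vector of $H$. By (B) and Step 1, every nonzero submodule of $H$ contains $\bar v$.

Let $N$ be a nonzero submodule of $H$. Its orthogonal complement $N^\perp$ with respect to $\beta$ is a submodule, by (6). It does not contain $\bar v$, since $\bar v\in N$ and $\beta(\bar v,\bar v)\neq0$. Hence $N^\perp=0$. As $\dim N^\perp\ge\dim H-\dim N$, we get $N=H$. Thus $H$ is simple, so $H\simeq L(\lambda)$. Moreover $H^\perp=0$, so $\beta$ is nondegenerate.

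Finally, let $H^\circ$ be the dual space of $H$ with the action $(g\ell)(h)=\ell(g^{\mathsf T}h)$. By (6), $\beta$ gives an isomorphism $H\simeq H^\circ$. By (2), the annihilator of $\phi A$ under the perfect pairing $B\times A\to K$ is $H$. By (3), this pairing therefore gives an isomorphism $B/\phi A\simeq H^\circ$. Hence
$$B/\phi A\simeq H\simeq L(\lambda).$$
In view of (4), this proves the theorem. $\blacksquare$

The group $\mathrm{GL}_{d+1}$ also acts on $A$ and $B$, and $\bar v$ has weight $\lambda$ for its diagonal torus. With this action, both groups in (4) are the simple $\mathrm{GL}_{d+1}$-module indexed by the partition $\lambda$.

## 4. Complements

Nothing in this section is needed for the theorem.

### Integral cohomology

The isomorphism $H^{d-1}\to H^d$ of Step 4 sends $\bar u$ to the class of $\phi u/p$. In other words, it is the Bockstein map. Let $Z_{\mathbb Z}$ be the incidence scheme over $\mathbb Z$.

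**Corollary.** *For $p\le n\le2p-1$, the group $H^d(Z_{\mathbb Z},\mathscr L_n)$ is finite, and its $p$-primary part is isomorphic to $(\mathbb Z/p)^{\dim L(\lambda)}$.*

*Proof.* The derivation of (4) is valid over $\mathbb Z$, because the groups in (A) are free. So the group in question is $B_{\mathbb Z}/\phi A_{\mathbb Z}$. Choose bases $(u_i)$ of $A_{\mathbb Z}$ and $(u_i')$ of $B_{\mathbb Z}$ with $\phi u_i=s_iu_i'$ and $s_i\in\mathbb Z$. The $\bar u_i$ with $p\mid s_i$ form a basis of $H$. If $p^2\mid s_i$, which includes the case $s_i=0$, then $\beta(\bar u_i,\cdot)=0$. This is impossible because $\beta$ is nondegenerate. $\square$

### The symmetric function identities

As a by-product, Liu and Polo use Jantzen's sum formula to obtain, for prime $k$, the identities
$$\sum_{\mu\le(k-1,k-1,1)}m_\mu=\sum_{i=0}^{k-2}(-1)^is_{(k-1,\,k-1-i,\,1^{i+1})},\qquad
\sum_{\mu\le(k-1,1)}m_\mu=\sum_{i=0}^{k-2}(-1)^is_{(k-1-i,\,1^{i+1})}.$$
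Here $m_\mu$ and $s_\mu$ are the monomial and Schur functions, and $\le$ is the dominance order. By work of Grinberg [G], the identities hold for every integer $k\ge2$. For completeness we include a direct derivation, with no claim of novelty.

Write $h_m$ for the complete symmetric functions and $P_k$ for the power sums. The two left sides are the sums of all monomials of degree $2k-1$, respectively $k$, whose exponents are all less than $k$. Expanding $\prod_j(1-z_j^k)/(1-z_j)$ shows that they equal $h_{2k-1}-P_kh_{k-1}$ and $h_k-P_k$.

The Murnaghan–Nakayama rule [M, I.3, Example 11] states that
$$P_ks_\mu=\sum_\nu(-1)^{\operatorname{ht}(\nu/\mu)}s_\nu,$$
where $\nu/\mu$ runs over the border strips of size $k$, and the height is the number of rows of the strip minus one.

For $\mu=(k-1)$, a strip meeting both of the first two rows would have more than $k$ boxes. So $\nu$ is either $(2k-1)$, with height $0$, or $(k-1,k-1-i,1^{i+1})$ for some $0\le i\le k-2$, with height $i+1$. This gives the first identity. For $\mu=\varnothing$, the $\nu$ are the hooks of size $k$, which gives the second.
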